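\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\coh}{\mathsf{COH}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statement}{Statement}
\numberwithin{equation}{section}

\title{A short proof that $\mathsf{SRT}^2_2$ does not imply $\mathsf{RT}^2_2$ in $\omega$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monin and Patey separated Ramsey's theorem for pairs from its stable version over $\omega$-models. Their main theorem says that if $Z'$ is not of PA degree over $\emptyset'$, then every $\Delta^0_2(Z)$ set contains or is disjoint from an infinite set $G$ such that $(G \oplus Z)'$ is not of PA degree over $\emptyset'$. We give a short, self-contained proof of this theorem which forces only $\Sigma^0_1$ and $\Pi^0_1$ facts. The new step is a reduction: the jump of a solution to a $\Delta^0_2$ instance of the pigeonhole principle can be computed from $\emptyset'$ together with any solution to a suitable second instance. The theorem then follows from Liu's PA avoidance theorem, of which we also give a short proof.
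\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the theorem of Monin and Patey~\cite{MPsrt} that some $\omega$-model satisfies Ramsey's theorem for stable colorings of pairs, but not for all colorings of pairs. Beyond elementary computability theory, the proof uses only the low basis theorem and the existence of ultrafilters.

\subsection{Reverse mathematics and Ramsey's theorem}

Reverse mathematics compares theorems over a weak subsystem $\rca$ of second-order arithmetic. A model whose integers are the standard ones is an \emph{$\omega$-model}. The $\omega$-models of $\rca$ correspond to the \emph{Turing ideals}, the non-empty families of sets closed under $\oplus$ and closed downward under~$\leq_T$. Write $[X]^n$ for the family of subsets of $X$ of size $n$, and call $X$ \emph{homogeneous} for a coloring of $[\omega]^n$ if all members of $[X]^n$ receive the same color.

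\begin{statement}[Ramsey's theorem]
$\rt^n_k$: ``For each $c : [\omega]^n \to k$, some infinite set is homogeneous for~$c$.''
\end{statement}

The case of pairs is not equivalent to any of the classical subsystems. In particular, $\rt^2_2$ implies neither arithmetical comprehension, by Seetapun~\cite{SS}, nor weak K\"onig's lemma, by Liu~\cite{Liu}. Liu's result rests on a theorem about the pigeonhole principle $\rt^1_2$: every set, however complicated, contains or is disjoint from an infinite set of non-PA degree. Hirschfeldt's book~\cite{Hir} covers this background.

\subsection{Stable Ramsey's theorem for pairs and cohesiveness}

Call $c : [\omega]^2 \to 2$ \emph{stable} if each function $y \mapsto c(\{x,y\})$ is eventually constant.

\begin{statement}[Stable Ramsey's theorem for pairs]
$\srt^2_2$: ``For each stable $c : [\omega]^2 \to 2$, some infinite set is homogeneous for~$c$.''
\end{statement}

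\begin{statement}[Cohesiveness]
$\coh$: ``Given sets $R_0, R_1, \dots$, there is an infinite set which, for each $j$, is almost contained in $R_j$ or in $\overline{R_j}$.''
\end{statement}

By work of Cholak, Jockusch and Slaman~\cite{CJS} and Mileti~\cite{Mil}, $\rt^2_2$ is the conjunction of these two principles over $\rca$. Chong, Slaman and Yang~\cite{CSY} showed that $\srt^2_2$ does not imply $\rt^2_2$ by means of a non-standard model made of low sets. This cannot be done in an $\omega$-model, since some computable stable coloring has no low infinite homogeneous set~\cite{DHLS}. Jockusch and Stephan~\cite{JSt} had shown that the degrees solving all computable instances of $\coh$ are those whose jump is PA over $\emptyset'$. Monin and Patey settled the case of $\omega$-models by avoiding these degrees.

\begin{theorem}[Monin and Patey~\cite{MPsrt}]\label{thm:main}
Suppose that $Z'$ is not of PA degree over $\emptyset'$, and let $A$ be $\Delta^0_2(Z)$. Then $A$ or $\overline{A}$ has an infinite subset $G$ such that $(G \oplus Z)'$ is not of PA degree over~$\emptyset'$.
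\end{theorem}

\begin{theorem}[Monin and Patey~\cite{MPsrt}]\label{thm:model}
Some $\omega$-model of $\rca + \srt^2_2$ satisfies neither $\rt^2_2$ nor $\coh$.
\end{theorem}

The only earlier method we know for Theorem~\ref{thm:main} is that of~\cite{MPsrt}; see also the exposition in~\cite{Pat}. It rebuilds Liu's combinatorics inside a forcing for $\Sigma^0_2$ and $\Pi^0_2$ formulas. This requires largeness classes in products of growing dimension, conditions with many reservoirs and branches, and an argument that some branch stays valid. We replace this forcing by the following reduction, which does not mention PA degrees and which appears to be new.

\begin{theorem}\label{thm:reduction}
Let $Z$ be any set and let $A$ be $\Delta^0_2(Z)$. There is a set $B$ such that for every infinite subset $H$ of $B$ (resp.\ of $\overline{B}$), there is an infinite subset $G$ of $A$ (resp.\ of $\overline{A}$) with
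\[
(G \oplus Z)' \leq_T H \oplus Z'.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by applying Liu's theorem to $B$, relative to $Z'$. So that no difficulty is left inside a citation, we prove Liu's theorem as well. This takes less than a page.

\subsection{Definitions and notation}

We identify sets with elements of $2^\omega$, and write $X^0 = X$ and $X^1 = \overline{X}$. A \emph{completion} of a partial function $f$ from $\omega$ to $\{0,1\}$ is a total $\{0,1\}$-valued extension of~$f$. Let $d$ be the restriction of $n \mapsto \Phi^{\emptyset'}_n(n)$ to the inputs on which it halts with value $0$ or~$1$. A set is of \emph{PA degree over $\emptyset'$} if it computes a completion of $d$. By diagonalization, $\emptyset'$ itself is not.

Fix a standard list $T^M_0, T^M_1, \dots$ of binary trees, computable uniformly in the oracle $M$ and the index, whose classes of paths $[T^M_e]$ are all the $\Pi^0_1(M)$ classes. By compactness, the statement $[T^M_e] = \emptyset$ is uniformly $\Sigma^0_1(M)$. We use the low basis theorem of Jockusch and Soare~\cite{JSo} in its usual uniform form: \emph{there is a single procedure which, given an oracle $M'$ and an index $e$ with $[T^M_e] \neq \emptyset$, computes $(M \oplus Y)'$ for some $Y \in [T^M_e]$.}

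For binary strings $\sigma, \tau$ and a set $X$, write $\tau \succeq_X \sigma$ if $\tau$ extends $\sigma$ and every $x \geq |\sigma|$ with $\tau(x) = 1$ belongs to~$X$. A \emph{Mathias condition} is a pair $(\sigma, X)$ consisting of a string, the \emph{stem}, and an infinite set, the \emph{reservoir}. It is \emph{extended} by $(\tau, Y)$ if $\tau \succeq_X \sigma$ and $Y \subseteq X$. To \emph{add} a number $x \geq |\sigma|$ to the stem is to replace $\sigma$ by $\sigma 0^{x - |\sigma|} 1$. A computation with oracle $\tau \oplus D$ diverges if it queries $\tau$ outside its domain.

A sequence of successive extensions $(\sigma_s, X_s)$ with stems of unbounded length defines a set $G = \bigcup_s \sigma_s$. Since halting computations have finite use, for every $s$ we have
\begin{equation}\label{eq:use}
\Phi_e^{G \oplus D}(n)\halts = v \quad \Longrightarrow \quad (\exists \tau \succeq_{X_s} \sigma_s)\ \Phi_e^{\tau \oplus D}(n)\halts = v.
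\end{equation}

\section{Background and sketch of the proof}\label{sect:sketch}

This section explains the argument for $Z = \emptyset$ and says where its ingredients come from. The proofs in Section~\ref{sect:proof} do not depend on it.

\subsection{First-jump control}

Cholak, Jockusch and Slaman~\cite{CJS} control the jump of a subset of a $\Delta^0_2$ set $A$, or of its complement, by Mathias forcing with low reservoirs. To decide a $\Sigma^0_1$ question, they either extend a stem or split the reservoir into two low parts. The oracle $\emptyset'$ can perform these operations, but it cannot select an infinite part. The selection is left to an oracle of PA degree over $\emptyset'$, which is just what we have to avoid.

We keep this construction, but prepare all the splittings beforehand. With oracle $\emptyset'$, we build low sets $Y_0, Y_1, \dots$ such that each $\Pi^0_1$ class containing $A$ contains almost every $Y_n$. If no extension of a stem inside $A$ makes a given computation halt, this is a $\Pi^0_1$ property of $A$. So almost every $Y_n$, used as a reservoir, forces divergence. The same holds for $\overline{A}$ and $\overline{Y_n}$. These sets play the role that cofinite sets play when $A$ is co-hyperimmune; compare~\cite{HJKLS}.

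Since almost every splitting answers a given question, it is enough to select a part for \emph{infinitely many} $n$, no matter which, provided that finite intersections of the selected parts are infinite. Take a non-principal ultrafilter $\Ucal$ and let $B = \{ n : Y_n \in \Ucal \}$. Any infinite subset of $B$ or of $\overline{B}$ supplies such a selection, and also tells us on which side of $A$ to work. This use of approximations was suggested by the construction of heirs of types in model theory.

\subsection{PA avoidance}

Liu~\cite{Liu} defeats a functional either by making it output a wrong value or by intersecting reservoirs which commit it to incompatible values. Monin and Patey gave simpler proofs of his theorem using largeness classes~\cite{MPpigeons} and partition genericity~\cite{MPgeneric}; forcing with such classes goes back to Dorais~\cite{Dor}. Section~\ref{sect:liu} is a streamlined version of these arguments, and its ideas are due to those authors. In particular, Lemma~\ref{lem:ultrafilter} is the construction of a minimal largeness class (see~\cite{MPweakness,LPM}), expressed with an ultrafilter.

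\section{Jump PA avoidance}\label{sect:proof}

We first recall how the separation follows from Theorem~\ref{thm:main}. This deduction is standard.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We build sets $\emptyset = Z_0 \leq_T Z_1 \leq_T \cdots$ whose jumps are not of PA degree over $\emptyset'$. Let $s = \langle e, t \rangle$, where $t \leq s$. If $\Phi_e^{Z_t}$ is not a stable coloring, let $Z_{s+1} = Z_s$. If it is a stable coloring $c$, apply Theorem~\ref{thm:main} to $Z_s$ and $A = \{ x : \lim_y c(\{x,y\}) = 0 \}$, and let $Z_{s+1} = G \oplus Z_s$. All elements of $G$ have the same limit color, so $Z_{s+1}$ computes an infinite homogeneous set for $c$ by thinning out $G$ greedily. Thus the Turing ideal $\Ical = \{ X : (\exists s)\, X \leq_T Z_s \}$ satisfies $\srt^2_2$, and none of its members has a jump of PA degree over $\emptyset'$.

Define $r_s \in 2^\omega$ by letting $r_s(n) = 1$ if and only if $n < s$ and the stage $s$ approximation to $\Phi_n^{\emptyset'}(n)$ halts with value $1$. Then $\lim_s r_s(n) = d(n)$ for $n \in \dom d$. Color each pair $s < t$ according to whether $r_s \leq r_t$ lexicographically. This coloring is computable. Along an infinite homogeneous set $C$ the sequence $(r_s)$ is monotone, so for each $n$ the strings $r_s \uh n$ stabilize. The limit is a $C'$-computable completion of $d$, whence $C \notin \Ical$. So $\rt^2_2$ fails in $\Ical$. Since $\srt^2_2 + \coh$ implies $\rt^2_2$ \cite{CJS}, $\coh$ fails too.
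\end{proof}

We now turn to the proof of Theorem~\ref{thm:main}.

\subsection{Low approximations}

\begin{lemma}\label{lem:approx}
Let $A \leq_T Z'$. There are sets $Y_0, Y_1, \dots$ such that, with $M_0 = Z$ and $M_{n+1} = M_n \oplus Y_n$,
\begin{itemize}
	\item[(a)] $M_n' \leq_T Z'$ uniformly in $n$;
	\item[(b)] for every $m$, each $\Pi^0_1(M_m)$ class containing $A$ contains $Y_n$ for all but finitely many~$n$.
\end{itemize}
\end{lemma}

\begin{proof}
We proceed by a $Z'$-computable recursion. Suppose that we have an index computing $M_n'$ from $Z'$. For each $s$, let
\[
\Ccal_s = \bigcap \bigl\{ [T_e^{M_m}] : e, m \leq n \text{ and } A \uh s \in T_e^{M_m} \bigr\},
\]
where the intersection of the empty family is $2^\omega$. Given $s$, the oracle $Z'$ can list the finitely many pairs $(e,m)$ involved. Hence it can find an index of $\Ccal_s$ as a $\Pi^0_1(M_n)$ class and, using $M_n'$, decide whether $\Ccal_s$ is empty. For large $s$, the only trees involved are those having $A$ as a path, so $A \in \Ccal_s$. Therefore $Z'$ can find the least $s$ such that $\Ccal_s \neq \emptyset$. The low basis theorem gives a set $Y_n \in \Ccal_s$ and an index computing $(M_n \oplus Y_n)'$ from $Z'$. This completes the recursion and proves~(a).

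If $A \in [T_e^{M_m}]$ and $n \geq e, m$, then at step $n$ we have $\Ccal_s \subseteq [T_e^{M_m}]$ for every $s$. So $Y_n \in [T_e^{M_m}]$, which proves~(b).
\end{proof}

\subsection{First-jump control}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $Y_n$ and $M_n$ from Lemma~\ref{lem:approx}. Fix any non-principal ultrafilter $\Ucal$ on $\omega$, and let
\[
B = \{ n : Y_n \in \Ucal \}.
\]
Let $i < 2$ and let $H \subseteq B^i$ be infinite, so that $Y_n^i \in \Ucal$ for every $n \in H$. By Lemma~\ref{lem:approx}(b), applied to the class of complements when $i = 1$,
\begin{equation}\label{eq:approx}
\text{for every $m$, each $\Pi^0_1(M_m)$ class containing $A^i$ contains $Y_n^i$ for some $n \in H$.}
\end{equation}

Our reservoirs will be the sets $X = \bigcap_{n \in F} Y^i_n$ with $F \subseteq H$ finite, each represented by its set~$F$. Such an $X$ belongs to $\Ucal$, so it is infinite. Moreover, $X \oplus Z \leq_T M_m$ uniformly for any $m$ above the elements of $F$. So $(X \oplus Z)' \leq_T Z'$ uniformly in $F$, by Lemma~\ref{lem:approx}(a). Last, $X \cap A^i$ is infinite. Indeed, if $X \cap A^i \subseteq [0,b]$, then \eqref{eq:approx} applied to $\{ R : X \cap R \subseteq [0,b] \}$ would yield a finite reservoir $X \cap Y_n^i$.

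We build a sequence of conditions computably in $H \oplus Z'$, starting with the empty stem and the reservoir $\omega$. At stage $e$, given $(\sigma, X)$, search simultaneously for
\begin{itemize}
	\item[(1)] a string $\tau \succeq_{X \cap A^i} \sigma$ such that $\Phi_e^{\tau \oplus Z}(e)\halts$;
	\item[(2)] a number $n \in H$ such that no $\tau \succeq_{X \cap Y_n^i} \sigma$ satisfies $\Phi_e^{\tau \oplus Z}(e)\halts$.
\end{itemize}
The search is effective in $H \oplus Z'$, since $Z'$ computes $A$ and, uniformly, $((X \cap Y_n^i) \oplus Z)'$. It also terminates. If there is no string as in (1), then $A^i$ belongs to the $\Pi^0_1(X \oplus Z)$ class
\[
\bigl\{ R : \text{no } \tau \succeq_{X \cap R} \sigma \text{ satisfies } \Phi_e^{\tau \oplus Z}(e)\halts \bigr\},
\]
and \eqref{eq:approx} provides a number as in (2).

If the search returns a string $\tau$, pass to $(\tau, X)$. If it returns a number $n$, pass to $(\sigma, X \cap Y_n^i)$. End the stage by adding to the stem a new element of $A^i$ taken from the current reservoir.

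The resulting set $G$ is an infinite subset of $A^i$. If stage $e$ returns a string, then $e \in (G \oplus Z)'$. If it returns a number, then $e \notin (G \oplus Z)'$ by \eqref{eq:use}. Hence $(G \oplus Z)' \leq_T H \oplus Z'$.
\end{proof}

\subsection{Liu's theorem}\label{sect:liu}

This subsection is independent of the previous two, and its constructions need not be effective.

\begin{lemma}\label{lem:ultrafilter}
For every set $D$, there is a non-principal ultrafilter $\Ucal$ on $\omega$ with the following property. Whenever a $\Pi^0_1(D)$ class $\Pcal$ has a member in $\Ucal$, there is a $\Pi^0_1(D)$ class $\Qcal$ disjoint from $\Ucal$ such that $\omega$ is a finite union of members of $\Pcal \cup \Qcal$.
\end{lemma}

\begin{proof}
Call a class \emph{small} if $\omega$ is not a finite union of its members. Let $\Qcal_0$ be the class of sets with at most one element. Let $\Qcal_{e+1} = \Qcal_e \cup [T^D_e]$ if this class is small, and $\Qcal_{e+1} = \Qcal_e$ otherwise. Each $\Qcal_e$ is a small $\Pi^0_1(D)$ class, so the increasing union $\bigcup_e \Qcal_e$ is small. The complements of its members thus have the finite intersection property, and lie in an ultrafilter $\Ucal$. This ultrafilter is disjoint from every $\Qcal_e$, and in particular is non-principal. If $\Pcal = [T^D_e]$ has a member in $\Ucal$, then $\Pcal \not\subseteq \Qcal_{e+1}$, so $\Pcal \cup \Qcal_e$ is not small. Take $\Qcal = \Qcal_e$.
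\end{proof}

\begin{theorem}[Liu~\cite{Liu}, relativized]\label{thm:liu}
Let $f$ be a partial $D$-computable $\{0,1\}$-valued function with no $D$-computable completion. For every set $B$, there is an infinite subset $H$ of $B$ or of $\overline{B}$ such that $H \oplus D$ computes no completion of $f$.
\end{theorem}

\begin{proof}
Take $\Ucal$ from Lemma~\ref{lem:ultrafilter}, and $i < 2$ such that $B^i \in \Ucal$. We build $H \subseteq B^i$ by a sequence of conditions with reservoirs in $\Ucal$, starting with the empty stem and the reservoir $B^i$. At stage $e$, first add an element of the reservoir to the stem, so that $H$ will be infinite. Let $(\sigma, X)$ be the condition obtained. We extend it to ensure that $\Phi_e^{H \oplus D}$ is not a completion of $f$. For $n \in \omega$ and $v < 2$, let
\[
\Pcal_{n,v} = \bigl\{ R : \text{no } \tau \succeq_R \sigma \text{ satisfies } \Phi_e^{\tau \oplus D}(n)\halts = v \bigr\},
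\qquad
\Pcal = \bigcap_{n \in \dom f} \Pcal_{n, 1 - f(n)}.
\]
The classes $\Pcal_{n,v}$ are uniformly $\Pi^0_1(D)$. Since the graph of $f$ is $D$-c.e., $\Pcal$ is $\Pi^0_1(D)$ too.

\smallskip
\emph{Case 1}: $X \notin \Pcal$. Then $\Phi_e^{\tau \oplus D}(n)\halts = 1 - f(n)$ for some $n \in \dom f$ and some $\tau \succeq_X \sigma$. Pass to $(\tau, X)$.

\smallskip
\emph{Case 2}: $X \in \Pcal$. By the choice of $\Ucal$, there are a $\Pi^0_1(D)$ class $\Qcal$ disjoint from $\Ucal$ and a number $k$ such that $\omega$ is a union of $k$ members of $\Pcal \cup \Qcal$, repetitions being allowed. Let
\[
W = \{ (n,v) \in \omega \times 2 : \omega \text{ is not a union of $k$ members of } \Pcal_{n,v} \cup \Qcal \}.
\]
The $k$-tuples of members of $\Pcal_{n,v} \cup \Qcal$ with union $\omega$ form a $\Pi^0_1(D)$ class, uniformly in $(n,v)$. So $W$ is $D$-c.e.\ by compactness. For $n \in \dom f$ we have $\Pcal \subseteq \Pcal_{n,1-f(n)}$, and hence $(n, 1-f(n)) \notin W$. If every $n$ had some $v$ with $(n,v) \in W$, then the first such $v$ enumerated would define a $D$-computable completion of $f$. So there is an $n$ such that neither $(n,0)$ nor $(n,1)$ is in $W$.

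Thus, for each $v < 2$, $\omega$ is a finite union of members of $\Pcal_{n,v} \cup \Qcal$. One of these members, say $R_v$, belongs to $\Ucal$. It cannot be in $\Qcal$, so $R_v \in \Pcal_{n,v}$. Pass to $(\sigma, X \cap R_0 \cap R_1)$, whose reservoir is in $\Ucal$. By \eqref{eq:use}, $\Phi_e^{H \oplus D}(n)$ can output neither $0$ nor $1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be given by Theorem~\ref{thm:reduction} for $Z$ and $A$. The function $d$ is partial $Z'$-computable and, by hypothesis, has no $Z'$-computable completion. By Theorem~\ref{thm:liu} with $D = Z'$ and $f = d$, there is an infinite subset $H$ of $B$ or of $\overline{B}$ such that $H \oplus Z'$ computes no completion of $d$. By the choice of $B$, there is an infinite subset $G$ of $A$ or of $\overline{A}$ with $(G \oplus Z)' \leq_T H \oplus Z'$. Hence $(G \oplus Z)'$ is not of PA degree over~$\emptyset'$.
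\end{proof}

\end{document}
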